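\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}_\kappa}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sch}{\mathcal{S}}

\title[Convex Bellman estimates for Dunkl Riesz transforms]
{Green's Formula and Convex Bellman Estimates for Dunkl Riesz Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
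\subjclass[2020]{Primary 42B20; Secondary 42B15, 42B25}
\keywords{Dunkl Riesz transforms, Bellman functions, bilinear embedding, dimension-free estimates}

\begin{document}

\begin{abstract}
We give a short analytic proof of the $L^p$ bounds of D'Emilio and Wick for the Dunkl Riesz transforms, with the same constants and in the same ranges of $p$. The scalar, vector and $G$-invariant bounds all follow from one bilinear inequality for Poisson extensions. To prove it, we evaluate a Bellman function at the squared modulus of one of the two extensions. The reflection energy then appears in the first-order term of the chain rule, and the remaining nonlocal terms are nonnegative by convexity. No stochastic calculus, square function estimate or mollification is needed. In dimension one, the argument also lowers the multiplicity-independent constant from $4(p^*-1)$ to $2(p^*-1)$.
\end{abstract}

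\maketitle

\section{Introduction}

The aim of this note is to derive the estimates of D'Emilio and Wick \cite{DW} for Dunkl Riesz transforms from one pointwise inequality and an integration by parts. In Euclidean space there are two well-known routes to dimension-free bounds for Riesz transforms. The first represents them as projections of martingale transforms and applies Burkholder's inequality \cite{Bur,BW}. The second writes the pairing of a Riesz transform with a test function as an integral over the upper half-space, and bounds the integrand by the Laplacian of a Bellman function composed with two Poisson extensions \cite{NT,DV}. The proof in \cite{DW} follows the first route, and we follow the second.

In Dunkl analysis \cite{Dunkl}, each partial derivative is perturbed by difference quotients across the hyperplanes of a root system $\RR\subset\R^n$, weighted by a multiplicity function $\kappa\geq0$. The resulting Laplacian is nonlocal. Its chain rule contains Taylor remainders between a point and its mirror images, and a Bellman argument has to deal with them. We arrange matters so that only their sign is needed.

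\subsection{Main results and technical ingredients}

Let $G$ be the reflection group, $dw$ the Dunkl measure and $\F$ the Dunkl transform, all recalled in Section~\ref{sec:setting}. The Riesz transforms and the Riesz vector are given on $L^2(dw)$ by
\[
\F(R_jf)(\xi)=-i\frac{\xi_j}{|\xi|}\F f(\xi),
\qquad
\mathbf Rf=(R_1f,\ldots,R_nf).
\]
We write $\|\cdot\|_p$ for the norm of $L^p(dw)$, using the Euclidean length for vector-valued functions, and we put $p^*=\max\{p,p'\}$.

These operators were studied by Thangavelu and Xu \cite{TX}, and Amri and Sifi \cite{AS} proved their $L^p$ boundedness for every root system. Hejna \cite{Hejna} used a Bellman function to bound $\mathbf R$ by $144(p^*-1)(\sum_{\alpha\in\RR}\kappa(\alpha)+2^7)$ in general, and by $144(p^*-1)$ on $G$-invariant functions. Weak type $(1,1)$ estimates were obtained by Mukherjee \cite{Muk}. The two theorems below are the main results of \cite{DW}. With the roots normalized by $|\alpha|^2=2$, their constants are
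\[
\theta_j:=\Bigl(1+\sum_{\alpha\in\RR_+}\kappa(\alpha)\alpha_j^2\Bigr)^{1/2},
\qquad
\Theta_\kappa:=\|I+M_\kappa\|_{\mathrm{op}}^{1/2},
\qquad
M_\kappa:=\sum_{\alpha\in\RR_+}\kappa(\alpha)\,\alpha\otimes\alpha .
\]

\begin{atheorem}\label{thm:A}
Let $1<p<\infty$, $1\leq j\leq n$ and $f\in L^p(dw)$. Then
\[
\|R_jf\|_p\leq2(p^*-1)\,\theta_j\,\|f\|_p .
\]
The factor $\theta_j$ can be omitted when $f$ is $G$-invariant.
\end{atheorem}

\begin{atheorem}\label{thm:B}
If $2\leq p<\infty$ and $f\in L^p(dw)$, then
\[
\|\mathbf Rf\|_p\leq2(p-1)\,\Theta_\kappa\,\|f\|_p .
\]
If $1<p<\infty$ and $f\in L^p(dw)$ is $G$-invariant, then
\[
\|\mathbf Rf\|_p\leq2(p^*-1)\|f\|_p .
\]
\end{atheorem}

Our proof also halves the constant $4(p^*-1)$ found in \cite{DW} for the Dunkl Hilbert transform.

\begin{acorollary}[The one-dimensional case]\label{cor:C}
Let $n=1$ and $H_\kappa:=R_1$. For all $\kappa\geq0$, $1<p<\infty$ and $f\in L^p(dw)$,
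\[
\|H_\kappa f\|_p\leq2(p^*-1)\|f\|_p .
\]
\end{acorollary}

The argument of \cite{DW} uses the martingale decomposition of the Dunkl process, It\^o's formula with compensated jumps, and $L^p$ bounds for Dunkl square functions. A finite-difference inequality for Burkholder's function is proved there in order to cancel a positive part of the continuous drift, and the function is then mollified. The invariant case is deduced separately from the sharp inequality for differentially subordinate martingales.

Here the only inputs are the formula for the Dunkl Laplacian and the basic properties of the Dunkl transform. The idea is as follows. Let $u,v$ be Poisson extensions and let $L=\partial_y^2+\Delta_\kappa$. The full energy density of $u$, reflection terms included, is $|\widetilde\nabla u|^2=L(|u|^2/2)$. We therefore take $\rho=|u|^2/2$, instead of $u$, as a variable of the Bellman function $\Phi$. If $\Phi$ is convex in $(\rho,v)$ and its Hessian is at least $|dv|^2/\Phi_\rho$, with $\Phi_\rho>0$, then the chain rule gives
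\[
L\,\Phi(\rho,v)\geq\Phi_\rho\,|\widetilde\nabla u|^2+\Phi_\rho^{-1}|\nabla_{x,y}v|^2
\geq2\,|\widetilde\nabla u|\,|\nabla_{x,y}v| .
\]
Green's formula turns this into a bilinear estimate, Theorem~\ref{thm:bilinear}, which implies the three results above.

Several ingredients come from earlier work. The general scheme is that of \cite{NT,DV}, and it was adapted to Dunkl operators in \cite{Hejna}. The closest precedent for Theorem~\ref{thm:bilinear} is the bilinear embedding of Domelevo, Ivanisvili, Petermichl and Volberg \cite{DIPV} on the Hamming cube and on $\mathbb Z^n$, in which differences likewise fall only on the function with exponent $p\geq2$. They use the Nazarov--Treil function, symmetrization along edges and a two-point inequality, and obtain a larger constant. Our function is built from a Legendre transform of Burkholder's function (Remark~\ref{rem:legendre}), and dual Bellman functions with the sharp constant are due to Ba\~nuelos, Ga\l\k{a}zka and Os\k{e}kowski \cite{BGO}; see also \cite{BO}. Working with the square when $p\geq2$ is familiar from inequalities for conditional square functions; see \cite{Wang}. The Cauchy--Schwarz step producing $\theta_j$ and $\Theta_\kappa$, and the splitting by parity in dimension one, are taken from \cite{DW}. What we add is the use of convexity in $|u|^2$, which removes the need for any finite-difference estimate, and a form of the dual function whose properties can be checked in a few lines.

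\subsection{Structure of the paper}
Section~\ref{sec:setting} fixes notation and records three elementary identities. The bilinear estimate is proved in Section~\ref{sec:bellman}. It is applied to invariant functions and to dimension one in Section~\ref{sec:invariant}, and to general functions in Section~\ref{sec:general}.

\section{The Dunkl setting}\label{sec:setting}

The facts quoted in this section without proof are in \cite{Dunkl,deJeu,Rosler}. Let $\RR\subset\R^n$ be a reduced root system with $|\alpha|^2=2$ for all $\alpha\in\RR$, and let $\RR_+$ be a positive subsystem. The reflections $\sigma_\alpha x=x-\langle\alpha,x\rangle\alpha$ generate a finite group $G$. Fix a $G$-invariant function $\kappa:\RR\to[0,\infty)$ and put
\[
dw(x):=\prod_{\alpha\in\RR_+}|\langle\alpha,x\rangle|^{2\kappa(\alpha)}\,dx,
\qquad
\mathbf N:=n+2\sum_{\alpha\in\RR_+}\kappa(\alpha),
\qquad
\langle f,g\rangle_w:=\int_{\R^n}f\cdot\overline g\,dw .
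\]
Write $f^\alpha(x):=f(\sigma_\alpha x)$. The Dunkl gradient $\nabla_\kappa=(T_1,\ldots,T_n)$ and the Dunkl Laplacian $\Delta_\kappa=\sum_jT_j^2$ act on smooth functions by
\begin{align}
\nabla_\kappa f&=\nabla f+\sum_{\alpha\in\RR_+}\kappa(\alpha)\frac{f-f^\alpha}{\langle\alpha,x\rangle}\,\alpha,
\label{eq:gradient}\\
\Delta_\kappa f&=\Delta f+2\sum_{\alpha\in\RR_+}\kappa(\alpha)
\left(\frac{\langle\nabla f,\alpha\rangle}{\langle\alpha,x\rangle}+\frac{f^\alpha-f}{\langle\alpha,x\rangle^2}\right).
\label{eq:laplacian}
\end{align}
Pointwise formulas are understood off the hyperplanes $\langle\alpha,x\rangle=0$, which have measure zero.

\subsection{The Dunkl transform}
We use the following properties of $\F$, where $\Sch$ is the Schwartz space of $\R^n$.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $\F$ is a homeomorphism of $\Sch$ and is unitary on $L^2(dw)$. For $f\in\Sch$, the value $\F f(0)$ is a fixed positive multiple of $\int f\,dw$.
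\item Each $T_j$ preserves $\Sch$, and $\F(T_jf)=i\xi_j\F f$ for $f\in\Sch$.
\item $\F$ commutes with the action of $G$, and $\F[\delta^{\mathbf N}f(\delta\,\cdot)]=(\F f)(\cdot/\delta)$ for $\delta>0$.
\end{enumerate}
Our test functions, which may take values in any $\C^k$, form the class
\[
\D:=\{f\in\Sch:\ \F f\in C_c^\infty(\R^n\setminus\{0\})\}.
\]
It is preserved by $G$ and by each $R_j$.

\begin{lemma}\label{lem:density}
For $1<p<\infty$, the class $\D$ is dense in $L^2(dw)\cap L^p(dw)$ with the norm $\|\cdot\|_2+\|\cdot\|_p$. Invariant functions can be approximated by invariant elements of $\D$.
\end{lemma}

\begin{proof}
By (F1) and the density of $C_c^\infty$ in $\Sch$, it suffices to approximate $f=\F^{-1}\phi$ with $\phi\in C_c^\infty$. Take $\chi\in C_c^\infty$ equal to $1$ near the origin and put $f_\delta:=\F^{-1}[\chi(\cdot/\delta)\phi]$, so that $f-f_\delta\in\D$. By (F3), $f_\delta=\delta^{\mathbf N}h_\delta(\delta\,\cdot)$, where $h_\delta=\F^{-1}[\chi\,\phi(\delta\,\cdot)]$ stays bounded in $\Sch$ as $\delta\to0$. Hence $\|f_\delta\|_p=O(\delta^{\mathbf N/p'})$, and similarly for the exponent $2$. For the last assertion, average over $G$.
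\end{proof}

It is therefore enough to prove our estimates for $f\in\D$, and $L^p$ norms can be computed by duality against $\D$.

\subsection{The Poisson extension}
For $f\in\D$ and $y\geq0$, set
\[
U_f(\cdot,y):=\F^{-1}\bigl[e^{-y|\xi|}\F f\bigr],
\qquad
L:=\partial_y^2+\Delta_\kappa .
\]
Then $U_f(\cdot,0)=f$, and $LU_f=0$ by (F2). Call a smooth function on $\R^n\times[0,\infty)$ \emph{rapidly decreasing} if it and all its derivatives are $O((1+|x|+y)^{-m})$ for every $m$. Since $\F f$ is supported in a compact set not containing $0$, (F1) shows that $U_f$ is rapidly decreasing. We abbreviate $\int_0^\infty\int_{\R^n}F\,dw\,dy$ to $\iint F$.

\begin{lemma}\label{lem:identities}
If $F$ is rapidly decreasing, then
\begin{equation}\label{eq:green}
\iint y\,LF=\int_{\R^n}F(x,0)\,dw(x).
\end{equation}
If $f\in\D$ is scalar and $g\in\D$ is $\C^n$-valued, then
\begin{equation}\label{eq:representation}
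\langle\mathbf Rf,g\rangle_w=4\iint y\,\nabla_\kappa U_f\cdot\overline{\partial_yU_g}.
\end{equation}
\end{lemma}

\begin{proof}
By (F1) and (F2), $\int\Delta_\kappa F(\cdot,y)\,dw=0$ for each $y$. Also $\int_0^\infty y\,\partial_y^2F(x,y)\,dy=F(x,0)$, and \eqref{eq:green} follows. By Plancherel's theorem, the right side of \eqref{eq:representation} equals
\[
\int_{\R^n}\Bigl(\int_0^\infty4y\,e^{-2y|\xi|}\,dy\Bigr)\,
\bigl(-i|\xi|\,\F f(\xi)\bigr)\,\xi\cdot\overline{\F g(\xi)}\,dw(\xi),
\]
and the inner integral is $|\xi|^{-2}$.
\end{proof}

The third identity is the chain rule. Let $Z$ be a smooth map from the half-space into an open set of $\R^k$, and let $\Phi$ be smooth on that set. Write $\partial_0:=\partial_y$, and let $d^2\Phi$ be the Hessian quadratic form. Substituting $\Phi(Z)$ in \eqref{eq:laplacian} gives
\begin{equation}\label{eq:chain}
\begin{split}
L\,\Phi(Z)={}&\nabla\Phi(Z)\cdot LZ+\sum_{i=0}^nd^2\Phi(Z)[\partial_iZ]\\
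&+2\sum_{\alpha\in\RR_+}\frac{\kappa(\alpha)}{\langle\alpha,x\rangle^2}
\Bigl(\Phi(Z^\alpha)-\Phi(Z)-\nabla\Phi(Z)\cdot(Z^\alpha-Z)\Bigr).
\end{split}
\end{equation}
The last sum is nonnegative if $\Phi$ is convex. As $L$ has real coefficients, we may treat $\C^k$-valued maps as $\R^{2k}$-valued. Define
\[
|\nabla_{x,y}u|^2:=\sum_{i=0}^n|\partial_iu|^2,
\qquad
|\widetilde\nabla u|^2:=|\nabla_{x,y}u|^2+\sum_{\alpha\in\RR_+}\kappa(\alpha)\frac{|u-u^\alpha|^2}{\langle\alpha,x\rangle^2}.
\]
The choice $\Phi(z)=|z|^2/2$ in \eqref{eq:chain} shows that
\begin{equation}\label{eq:carre}
L\bigl(|u|^2/2\bigr)=|\widetilde\nabla u|^2\qquad\text{whenever }Lu=0 .
\end{equation}

\section{Bellman function estimates for Poisson extensions}\label{sec:bellman}

In this section $2\leq p<\infty$ and $q:=p/(p-1)$.

\begin{theorem}\label{thm:bilinear}
For all $f,g\in\D$, with values in $\C^k$ and $\C^l$ respectively,
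\[
2\iint y\,|\widetilde\nabla U_f|\,|\nabla_{x,y}U_g|\leq(p-1)\|f\|_p\|g\|_q .
\]
\end{theorem}

We first construct the function to which \eqref{eq:chain} will be applied.

\subsection{The Bellman inequalities}
For $r,s>0$, define
\begin{equation}\label{eq:B}
B(r,s):=(p-1)rs+p\max_{t>0}\,(t-r)(s-t^{p-1}).
\end{equation}

\begin{lemma}\label{lem:B}
The function $B$ is smooth, and there is a function $\tau=\tau(r,s)>0$ such that
\begin{enumerate}
\item $B_r=\tau r$ and $B_s\geq s/\tau$;
\item $d^2B\geq\tau\,dr^2+\tau^{-1}ds^2$;
\item $B\leq(p-1)\bigl(r^p/p+s^q/q\bigr)$, with equality if $r=s^{q-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $t$-derivative of the product in \eqref{eq:B} is $t^{p-2}\bigl(st^{2-p}+(p-1)r-pt\bigr)$. The second factor is positive for small $t$, negative for large $t$, and has strictly negative derivative. So there is a unique maximizer $t=t(r,s)$, which is smooth by the implicit function theorem. It satisfies
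\begin{equation}\label{eq:critical}
pt^{p-1}=s+\tau r,\qquad\text{where }\tau:=(p-1)t^{p-2}.
\end{equation}
Since $t$ is a critical point, we may hold it fixed when differentiating \eqref{eq:B} once. Thus
\begin{equation}\label{eq:first}
B_r=pt^{p-1}-s=\tau r,\qquad B_s=pt-r .
\end{equation}
Moreover $\tau B_s=p(p-1)t^{p-1}-\tau r\geq pt^{p-1}-\tau r=s$. This proves (1).

Differentiating \eqref{eq:critical} gives $\mu\,dt=\tau\,dr+ds$, where
\[
\mu:=p\tau-(p-2)\frac{\tau r}{t}=pt^{p-2}+(p-2)\frac st .
\]
The two expressions show that $0<\mu\leq p\tau$. By \eqref{eq:first},
\begin{align*}
d^2B&=(p\tau\,dt-ds)\,dr+(p\,dt-dr)\,ds
=\frac p\mu(\tau\,dr+ds)^2-2\,dr\,ds\\
&\geq\frac1\tau(\tau\,dr+ds)^2-2\,dr\,ds=\tau\,dr^2+\tau^{-1}ds^2,
\end{align*}
which is (2).

For (3), note that the product in \eqref{eq:B} is nonnegative exactly on the closed interval with endpoints $r$ and $s^{q-1}$, so $t$ lies in this interval. Fix $s$, and let $\psi(r)$ be the right side of (3) minus $B(r,s)$. By (1),
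\[
\psi'(r)=(p-1)\,r\,(r^{p-2}-t^{p-2}),
\]
which is nonpositive for $r<s^{q-1}$ and nonnegative for $r>s^{q-1}$. Hence $\psi$ is minimal at $r=s^{q-1}$. There $t=r$ and $B=(p-1)rs=(p-1)s^q$, so the minimum is $0$.
\end{proof}

\begin{remark}\label{rem:legendre}
The substitution $z=pt-r$ turns \eqref{eq:B} into
\[
B(r,s)=\max_{z\geq0}\Bigl\{zs-p^{1-p}\bigl(z-(p-1)r\bigr)(r+z)^{p-1}\Bigr\}.
\]
The subtracted term is a multiple of Burkholder's function \cite{Bur}. This is the origin of $B$, but it plays no role in the proof.
\end{remark}

We now pass to the squared variable. On the convex set $(-\frac12,\infty)\times\R^{2l}$, define
\[
\Phi(\rho,b):=B(r,s)-(p-1),
\qquad r:=\sqrt{1+2\rho},\quad s:=\sqrt{1+|b|^2}.
\]
This function is smooth, and $\Phi(0,0)=0$ by Lemma~\ref{lem:B}(3).

\begin{lemma}\label{lem:Phi}
With $\tau=\tau(r,s)$, we have $\Phi_\rho=\tau$ and $d^2\Phi\geq\tau^{-1}|db|^2$. In particular, $\Phi$ is convex.
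\end{lemma}

\begin{proof}
First, $\Phi_\rho=B_r/r=\tau$. Next let $(\rho,b)$ move along a line with constant velocity $(\dot\rho,\dot b)$. Differentiating $r^2$ and $s^2$ twice gives
\[
r\ddot r=-\dot r^2,\qquad s\ddot s=|\dot b|^2-\dot s^2\geq0,
\]
where the inequality holds because $\dot s=b\cdot\dot b/s$ and $|b|<s$. By parts (1) and (2) of Lemma~\ref{lem:B},
\[
\ddot\Phi=d^2B[(\dot r,\dot s)]+B_r\ddot r+B_s\ddot s
\geq\tau\dot r^2+\frac{\dot s^2}\tau-\tau\dot r^2+\frac{|\dot b|^2-\dot s^2}\tau
=\frac{|\dot b|^2}\tau .\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:bilinear}]
Put $u:=U_f$, $v:=U_g$, $Z:=(|u|^2/2,v)$ and $F:=\Phi(Z)$. By \eqref{eq:carre}, $LZ=(|\widetilde\nabla u|^2,0)$. We apply \eqref{eq:chain} and drop its last sum by convexity. Lemma~\ref{lem:Phi} then yields
\[
LF\geq\tau\,|\widetilde\nabla u|^2+\tau^{-1}|\nabla_{x,y}v|^2
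\geq2\,|\widetilde\nabla u|\,|\nabla_{x,y}v| .
\]
Since $\Phi$ is smooth and vanishes at the origin, $F$ is rapidly decreasing. Green's formula \eqref{eq:green} and Lemma~\ref{lem:B}(3) give
\[
2\iint y\,|\widetilde\nabla U_f|\,|\nabla_{x,y}U_g|
\leq(p-1)\int_{\R^n}\left(\frac{(1+|f|^2)^{p/2}-1}p+\frac{(1+|g|^2)^{q/2}-1}q\right)dw .
\]
Now replace $(f,g)$ by $(f/\varepsilon,\,g/\varepsilon^{p-1})$ and multiply by $\varepsilon^p$, where $0<\varepsilon\leq1$. The left side is unchanged, and the integrand on the right becomes
\[
\frac{(\varepsilon^2+|f|^2)^{p/2}-\varepsilon^p}p+\frac{(\varepsilon^{2p-2}+|g|^2)^{q/2}-\varepsilon^p}q .
\]
This lies between $0$ and $C|f|^2+|g|^q$, with $C$ independent of $\varepsilon$, because $f$ is bounded and $q\leq2\leq p$. Letting $\varepsilon\to0$, we get the bound $(p-1)(\|f\|_p^p/p+\|g\|_q^q/q)$. The theorem follows on normalizing $\|f\|_p=\|g\|_q=1$.
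\end{proof}

\section{$G$-invariant functions and dimension-free bounds}\label{sec:invariant}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B} for invariant $f$]
Let $1<p<\infty$, let $f\in\D$ be $G$-invariant, and let $g\in\D$ be $\C^n$-valued. By (F3), $U_f$ is invariant in $x$, so $\nabla_\kappa U_f=\nabla_xU_f$. Hence \eqref{eq:representation} gives
\[
|\langle\mathbf Rf,g\rangle_w|\leq4\iint y\,|\nabla_{x,y}U_f|\,|\nabla_{x,y}U_g| .
\]
The right side is symmetric in $f$ and $g$, and $|\nabla_{x,y}u|\leq|\widetilde\nabla u|$ for every $u$. We apply Theorem~\ref{thm:bilinear} with exponent $p^*$, to the pair $(f,g)$ if $p\geq2$ and to $(g,f)$ if $p<2$. In both cases
\[
|\langle\mathbf Rf,g\rangle_w|\leq2(p^*-1)\|f\|_p\|g\|_{p'} .
\]
Thus $\|R_jf\|_p\leq\|\mathbf Rf\|_p\leq2(p^*-1)\|f\|_p$.
\end{proof}

\subsection{The one-dimensional case}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
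Since $H_\kappa^*=-H_\kappa$, we may assume $p\geq2$. Let $f,g\in\D$, and let $f_{\mathrm e},f_{\mathrm o}$ be the even and odd parts of $f$. For $n=1$, \eqref{eq:gradient} reads $T_1h=h'+\kappa\,(h(x)-h(-x))/x$. The difference term is always even, and it vanishes for even $h$. Apply \eqref{eq:representation} to both terms of
\[
\langle H_\kappa f,g\rangle_w=\langle H_\kappa f_{\mathrm e},g\rangle_w-\overline{\langle H_\kappa g,f_{\mathrm o}\rangle_w}.
\]
In the second one, the difference term of $T_1U_g$ is paired with the odd function $\partial_yU_{f_{\mathrm o}}$ and contributes nothing. Therefore
\[
\langle H_\kappa f,g\rangle_w
=4\iint y\,\bigl(\partial_xU_{f_{\mathrm e}}\,\overline{\partial_yU_g}-\partial_yU_{f_{\mathrm o}}\,\overline{\partial_xU_g}\bigr).
\]
Put $\mathbf f:=(f_{\mathrm e},f_{\mathrm o})$. The expression in parentheses has modulus at most $|\widetilde\nabla U_{\mathbf f}|\,|\nabla_{x,y}U_g|$, so Theorem~\ref{thm:bilinear} gives $\|H_\kappa f\|_p\leq2(p-1)\|\mathbf f\|_p$. Finally, $|\mathbf f(x)|^2=\frac12(|f(x)|^2+|f(-x)|^2)$, and the triangle inequality in $L^{p/2}(dw)$ gives $\|\mathbf f\|_p\leq\|f\|_p$.
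\end{proof}

\section{Estimates for non-invariant functions}\label{sec:general}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B} for general $f$]
Let $S:=(I+M_\kappa)^{1/2}$. For scalar $u$ and $\eta\in\C^n$, formula \eqref{eq:gradient} and the Cauchy--Schwarz inequality give
\[
|\nabla_\kappa u\cdot\overline\eta|
\leq|\widetilde\nabla u|\,\Bigl(|\eta|^2+\sum_{\alpha\in\RR_+}\kappa(\alpha)|\alpha\cdot\eta|^2\Bigr)^{1/2}
=|\widetilde\nabla u|\,|S\eta| .
\]
Let $p\geq2$, let $f\in\D$ be scalar and let $g\in\D$ be $\C^n$-valued. We take $u=U_f$ and $\eta=\partial_yU_g$, so that $S\eta=\partial_yU_{Sg}$. By \eqref{eq:representation} and Theorem~\ref{thm:bilinear},
\begin{equation}\label{eq:final}
|\langle\mathbf Rf,g\rangle_w|
\leq4\iint y\,|\widetilde\nabla U_f|\,|\partial_yU_{Sg}|
\leq2(p-1)\|f\|_p\|Sg\|_{p'} .
\end{equation}
Since $|Sg|\leq\Theta_\kappa|g|$, this proves Theorem~\ref{thm:B}. For $g=he_j$ with $h$ scalar we have $|Sg|=\theta_j|h|$, so \eqref{eq:final} also proves Theorem~\ref{thm:A} for $p\geq2$. The range $1<p<2$ of Theorem~\ref{thm:A} follows by duality, because $R_j^*=-R_j$.
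\end{proof}

\begin{remark}
By duality, \eqref{eq:final} says that $\|(I+M_\kappa)^{-1/2}\mathbf Rf\|_p\leq2(p-1)\|f\|_p$ for $p\geq2$. Theorem~\ref{thm:bilinear} controls the reflection terms only for the function with the larger exponent. As in \cite{DW}, the vector bound with $\Theta_\kappa$ is therefore not claimed for non-invariant $f$ when $p<2$.
\end{remark}

\section*{AI disclosure}
This note, including its proofs, was written by Claude, an AI system made by Anthropic.

\end{document}
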